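# Beyond weak mixing: sharp entropy and mixing thresholds for $\mathscr M_\alpha$-shadowing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu, Wei and Zhang proved that a system with a fully supported invariant measure and $\mathscr M_\alpha$-shadowing, $\alpha>0$, is weakly mixing. We prove that it has uniformly positive entropy of all orders, and that it is topologically $k$-fold mixing when $\alpha>1-1/k$. All these thresholds are sharp. With no assumption on supports, and with upper density in place of lower density, the measure center splits into at most $1/\alpha$ topological K-systems. We also show that average shadowing does not imply asymptotic average shadowing, and that neither property passes to the measure center.

## 1. Introduction

A *system* $(X,f)$ is a continuous self-map of a compact metric space. Surjectivity is not assumed, although all our examples are surjective. The *measure center* $Z$ is the closure of the union of the supports of the invariant probability measures. A transitive system is an *$E$-system* if $Z=X$, and an *$M$-system* if its minimal points are dense.

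A sequence $\xi=(\xi_t)_{t\ge0}$ is a *$\delta$-ergodic pseudo-orbit* if $d(f\xi_t,\xi_{t+1})<\delta$ outside a set of density zero. A point $z$ *$\varepsilon$-matches* $\xi$ at time $t$ if $d(f^tz,\xi_t)<\varepsilon$.

Let $\alpha\in[0,1)$. The system has *$\mathscr M_\alpha$-shadowing* if for every $\varepsilon>0$ there is $\delta>0$ such that every $\delta$-ergodic pseudo-orbit is $\varepsilon$-matched by some point on a set of lower density greater than $\alpha$. Using upper density instead gives the weaker *$\mathscr M^\alpha$-shadowing* [WOC].

The average shadowing property (ASP) is equivalent to $\mathscr M_\alpha$-shadowing for all $\alpha<1$ [WOC, Theorem 5.5]. The asymptotic average shadowing property (AASP) requires that whenever $\frac1N\sum_{t<N}d(f\xi_t,\xi_{t+1})\to0$, some $z$ satisfies $\frac1N\sum_{t<N}d(f^tz,\xi_t)\to0$. It implies ASP [WOC].

### Previous results

Weak mixing was derived from ASP by Niu [N] when minimal points are dense, and by Kulczycki, Kwietniak and Oprocha [KKO] when $Z=X$. Oprocha and Wu [OW] derived weak mixing of $Z$ from a finite version of ASP. For a single $\alpha$, the best result is the following.

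**Theorem (Wu–Wei–Zhang [WWZ]).** *A system with $\mathscr M_\alpha$-shadowing is weakly mixing if $\alpha>0$ and $Z=X$, or if $\alpha\ge0$ and it is an $M$-system.*

They also showed that the first statement fails at $\alpha=0$. Uniformly positive entropy on the measure center was known under the much stronger almost specification property [KOR]. To our knowledge, neither uniformly positive entropy nor topological mixing was known for $E$-systems even under ASP.

### New results

A system is a *topological K-system*, or has *uniformly positive entropy of all orders*, if every finite cover by non-dense open sets has positive entropy [HY2]. A one-point system satisfies this vacuously.

**Theorem A.** *Let $\alpha>0$ and let $(X,f)$ have $\mathscr M^\alpha$-shadowing.*

1. *We have $Z=Z_1\cup\dots\cup Z_q$ with $q\le1/\alpha$, where the $Z_i$ are the closures of pairwise disjoint nonempty open subsets of $Z$ and are permuted by $f$. For some $n$, every $(Z_i,f^n)$ is a weakly mixing topological K-system. If minimal points are dense in $Z$, then $q<1/\alpha$.*
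2. *If $Z=X$ and $f$ has $\mathscr M_\alpha$-shadowing, then $(X,f)$ is a topological K-system.*

In particular, either $f$ has positive entropy or $Z$ has at most $1/\alpha$ points. Minimal topological K-systems are mixing [HSY, Theorem 5.10], so a minimal system with $\mathscr M_\alpha$-shadowing for some $\alpha>0$ is mixing.

For $k\ge2$, a system is *$k$-fold mixing* if for all nonempty open $U_1,\dots,U_k$ we have $\bigcap_jf^{-n_j}U_j\ne\emptyset$ whenever $0\le n_1<\dots<n_k$ and all gaps $n_{j+1}-n_j$ are sufficiently large. For $k=2$ this is topological mixing.

**Theorem B.** *Let $(X,f)$ have $\mathscr M^\alpha$-shadowing. If $\alpha>1-1/k$, then $(Z,f)$ is $k$-fold mixing. If minimal points are dense in $Z$, then $\alpha=1-1/k$ suffices.*

**Corollary.** *The measure center of every system with ASP is a topological K-system and is mixing of all orders.*

**Theorem C (sharpness).**

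1. *For integers $1\le r<k$ there is a transitive subshift $X_{r,k}$ with dense periodic points which has $\mathscr M_\alpha$-shadowing for every $\alpha<r/k$, but not $\mathscr M^{r/k}$-shadowing. The subshift $X_{k-1,k}$ is not $k$-fold mixing.*
2. *For every $k\ge2$ there is an $E$-system with $\mathscr M_{1-1/k}$-shadowing which is not $k$-fold mixing.*
3. *For every positive integer $q<1/\alpha$ there is a subshift with $\mathscr M_\alpha$-shadowing whose measure center consists of $q$ fixed points.*
4. *There is a nontrivial uniformly rigid $M$-system with $\mathscr M_0$-shadowing.*

Parts (1) and (2) show that Theorem B is optimal for both $M$-systems and $E$-systems, including at the endpoints. Part (1) also shows that the properties $\mathscr M_\alpha$ are pairwise inequivalent.

Uniform rigidity means that some sequence of positive iterates converges uniformly to the identity. A nontrivial system with this property has zero entropy [GM] and is not mildly mixing [GW]. So at $\alpha=0$ the conclusion of [WWZ] cannot be raised to positive entropy or to mild mixing.

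Theorems A and B cannot be proved by first restricting the shadowing property to $Z$, as part (2) of our last theorem shows.

**Theorem D.**

1. *There is a mixing subshift with dense periodic points which has ASP but not AASP.*
2. *There is a subshift with AASP whose measure center does not have ASP.*

Part (1) answers negatively the question whether ASP implies AASP [KKO, Question 10.3], which is recorded as open in [CT, WWZ]. Part (2) answers [KKO, Question 10.1] negatively for both ASP and AASP. For almost specification the answer is positive [WOC].

## 2. Preliminary lemmas

Some invariant measure $\mu$ has support $Z$. Hence $f(Z)=Z$, and the $f^n$-recurrent points are dense in $Z$ for every $n$. In Sections 2–4, open sets and preimages are taken in $Z$ unless stated otherwise. Write $[m]=\{1,\dots,m\}$ and $N_g(U,V)=\{n\ge1:U\cap g^{-n}V\ne\emptyset\}$.

We use two standard facts. A system is weakly mixing if and only if all the sets $N_g(U,V)$ are thick. In that case all its Cartesian powers and all its iterates are transitive.

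Given finitely many nonempty open sets $U_a$, choose $\rho>0$ and nonempty open sets $V_a$ whose $\rho$-neighborhoods in $Z$ lie in $U_a$. We call the $V_a$ *cores*. For every $K$, uniform continuity gives $\varepsilon>0$ such that
$$y\in Z,\quad d(y,y')\le\varepsilon,\quad 0\le s\le K,\quad f^sy'\in V_a\quad\Longrightarrow\quad f^sy\in U_a. \tag{2.1}$$

A *jump* of a sequence $\xi$ is a time $t$ with $f\xi_t\ne\xi_{t+1}$.

**Lemma 2.1.** *Assume $\mathscr M^\alpha$-shadowing. For every $\varepsilon>0$ there are $\alpha'>\alpha$ and $C>0$ such that every sequence of length $N$ with $J$ jumps is $\varepsilon$-matched by some point at no fewer than $\alpha'N-C(J+1)$ times.*

*Proof.* Otherwise, for every $j\ge1$ there is a sequence $w_j$, of length $N_j$ and with $J_j$ jumps, which every point matches at fewer than $(\alpha+1/j)N_j-j(J_j+1)$ times. In particular $J_j+1<2N_j/j$.

Concatenate $w_1,w_2,\dots$, repeating $w_j$ exactly $jN_{j+1}$ times. The length of each copy is negligible compared with its starting position, so densities can be computed along the endpoints of the copies. The resulting sequence has jumps of density zero, so it is a $\delta$-ergodic pseudo-orbit for every $\delta$. Every point matches it with upper density at most $\alpha$, a contradiction. ∎

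The next lemma produces tracing points that lie in $Z$.

**Lemma 2.2.** *Let $\varepsilon,\alpha',C$ be as in Lemma 2.1. Let $(a_t)_{t\ge0}$ be a stationary process with values in a finite set $A$, let $p:A\to X$, and put $\xi_t=p(a_t)$. The process can be coupled with a random point $z\in Z$ so that $(a_t,f^tz)_{t\ge0}$ is stationary and*
$$\mathbb P\big(d(z,\xi_0)\le\varepsilon\big)\ge\alpha'-C\,\mathbb P(f\xi_0\ne\xi_1).$$

*Proof.* Choose $z_N$, as a function of $a_0,\dots,a_{N-1}$, by Lemma 2.1. Let $\sigma$ be the shift, and let $\lambda_N$ be the average over $0\le t<N$ of the laws of $(\sigma^ta,f^tz_N)$ on $A^{\mathbb N_0}\times X$. Its first marginal is the law of $a$. It gives the closed set $\{(a,z):d(z,p(a_0))\le\varepsilon\}$ mass at least $\alpha'-C\,\mathbb P(f\xi_0\ne\xi_1)-C/N$.

Any weak\* limit point of $(\lambda_N)$ is $(\sigma\times f)$-invariant and satisfies the required bound. Its second marginal is $f$-invariant, hence carried by $Z$. ∎

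**Lemma 2.3.** *Let $F=f\times\dots\times f$ on $Z^m$, let $W\subseteq Z^m$ be nonempty and open, and let $\eta>0$. There are $x\in Z^m$ and $K$ such that*
$$G=\{r\ge0:F^{r+s}x\in W\text{ for some }0\le s\le K\}$$
*satisfies $|G\cap[0,L)|\ge(1-\eta)L$ for all large $L$. If minimal points are dense in $Z$, this also holds for $\eta=0$.*

*Proof.* Some ergodic component $\nu$ of $\mu^m$ has $\nu(W)>0$. Then $\nu(\bigcup_{s\le K}F^{-s}W)>1-\eta$ for large $K$, and Birkhoff's theorem gives $x$.

Now suppose that minimal points are dense in $Z$. Every product of $m$ minimal sets contains an $F$-minimal point. Its images under the maps $f^{a_1}\times\dots\times f^{a_m}$ are $F$-minimal and dense in that product. So $W$ contains an $F$-minimal point, and this point returns to $W$ with bounded gaps. ∎

The following criterion is known; see [HY1].

**Lemma 2.4.** *If $g$ is transitive and $N_g(U,U)$ contains two consecutive integers for every nonempty open $U$, then $g$ is weakly mixing.*

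*Proof.* Let $n,n+1\in N_g(U,U)$. By transitivity, $W=U\cap g^{-n}U\cap g^{-t}(U\cap g^{-n-1}U)$ is nonempty for some $t$. Then $N_g(U,U)\supseteq N_g(W,W)+\{n,n+1\}$. By induction on the length of runs, every $N_g(U,U)$ is thick. Finally, if $W'=U\cap g^{-t}V\ne\emptyset$, then $N_g(U,V)\supseteq N_g(W',W')+t$. ∎

## 3. Independence and the proof of Theorem A

We use the combinatorial approach to entropy of Huang–Ye [HY2] and Kerr–Li [KL]. A finite set $I\subseteq\mathbb N_0$ is an *independence set* for $(U_1,\dots,U_k)$ and a map $g$ if $\bigcap_{i\in I}g^{-i}U_{w_i}\ne\emptyset$ for every $w\in[k]^I$. Points of these intersections are called *witnesses*. The tuple is *independent* if, for some $c>0$ and infinitely many $N$, it has an independence set in $[0,N)$ of size at least $cN$.

Independence for $g$ is equivalent to independence for $g^n$. In the nontrivial direction, restrict $I$ to its largest residue class $j$ modulo $n$ and apply $g^j$ to the witnesses.

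If every tuple of nonempty open sets is independent, the system is a topological K-system. Indeed, let $\{O_1,\dots,O_k\}$ be a cover by non-dense open sets, and let $I$ be an independence set for the complements of their closures. Each member of the join of the cover over $I$ contains witnesses for at most $(k-1)^{|I|}$ patterns. So every subcover of the join has at least $(k/(k-1))^{|I|}$ members.

**Lemma 3.1.** *Let $2\le k\le m$ and $\beta>(k-1)/m$. Let $\omega_0,\omega_1,\dots$ be i.i.d. and uniform on $[m]$. Suppose that a random point $y$ on the same probability space satisfies $\mathbb P(g^iy\in U_{\omega_i})\ge\beta$ for all $i$. Then some $k$ of the sets $U_1,\dots,U_m$ form an independent tuple.*

*Proof.* We begin with a count of Sauer–Shelah type. A *box* of $H\subseteq[m]^I$ is a set $J\subseteq I$ together with $k$-element sets $B_j\subseteq[m]$, $j\in J$, such that $\prod_{j\in J}B_j\subseteq H|_J$. The box with $J=\emptyset$ counts when $H\neq\emptyset$. Let $s(H)$ be the number of boxes. We claim that
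$$|H|\le(k-1)^{|I|}s(H). \tag{3.1}$$

This is clear for $I=\emptyset$. Otherwise fix $i\in I$ and put $H^a=\{w|_{I\setminus\{i\}}:w\in H,\ w_i=a\}$. A box belonging to exactly $r\ge1$ of the $H^a$ yields $1+\binom rk$ boxes of $H$, namely itself and its extensions to the coordinate $i$. Since $r\le(k-1)\big(1+\binom rk\big)$, we get $\sum_as(H^a)\le(k-1)s(H)$. As $|H|=\sum_a|H^a|$, induction proves (3.1).

Suppose that no $k$ of the sets are independent. For $I\subseteq[0,N)$ let
$$H_I=\Big\{w\in[m]^I:\bigcap_{i\in I}g^{-i}U_{w_i}\ne\emptyset\Big\}.$$
In a box of $H_I$, each set $\{j:B_j=B\}$ is an independence set for $(U_a)_{a\in B}$. Thus $|J|\le D_N$, where $D_N=o(N)$ does not depend on $I$. Hence
$$s(H_I)\le\sum_{j\le D_N}\binom Nj\binom mk^j=e^{o(N)}.$$

Put $\Lambda=\{i<N:g^iy\in U_{\omega_i}\}$. For $\tau>0$, Jensen's inequality and (3.1) give
$$(1+\tau)^{\beta N}\le\mathbb E(1+\tau)^{|\Lambda|}=\sum_I\tau^{|I|}\,\mathbb P(I\subseteq\Lambda)\le\sum_I\tau^{|I|}\frac{|H_I|}{m^{|I|}}\le e^{o(N)}\Big(1+\tau\frac{k-1}m\Big)^N.$$
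So $\beta\log(1+\tau)\le\log(1+\tau(k-1)/m)$. Letting $\tau\to0$ gives $\beta\le(k-1)/m$, a contradiction. ∎

**Proposition 3.2.** *Assume $\mathscr M^\alpha$-shadowing and let $k\ge2$. Suppose that $\alpha m>k-1$, or that $\alpha m=k-1$ and minimal points are dense in $Z$. Then among any $m$ nonempty open sets $U_1,\dots,U_m\subseteq Z$, some $k$ form an independent tuple for $(Z,f)$.*

*Proof.* Choose cores $V_a$. Apply Lemma 2.3 to $W=\prod_aV_a$ and $\eta=\alpha-(k-1)/m$, obtaining $x=(x_1,\dots,x_m)$, $K$ and $G$. Take $\varepsilon$ as in (2.1), and then $\alpha',C$ as in Lemma 2.1. Fix $L$ so large that $|G\cap[0,L)|\ge(1-\eta)L$ and
$$\beta:=\alpha'-C/L-\eta>(k-1)/m.$$

Let $u$ be uniform on $\{0,\dots,L-1\}$ and independent of an i.i.d. uniform sequence $(\omega_i)$ in $[m]$. Put
$$r_t=(t+u)\bmod L,\qquad b_t=\omega_{\lfloor(t+u)/L\rfloor},\qquad \xi_t=f^{r_t}x_{b_t}.$$
The process $(r_t,b_t)$ is stationary, and $\xi$ jumps only when $r_t=L-1$. Lemma 2.2 gives a coupled point $z\in Z$ with $\mathbb P(d(z,\xi_0)\le\varepsilon,\ r_0\in G)\ge\beta$.

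Hence some $r\in G\cap[0,L)$ satisfies $\mathbb P(d(z,\xi_0)\le\varepsilon\mid r_0=r)\ge\beta$. Condition on $r_0=r$. The variables $b_{iL}=\omega_i$ remain i.i.d. and uniform. Since $r_{iL}=r_0$, stationarity gives
$$\mathbb P\big(d(f^{iL}z,f^rx_{\omega_i})\le\varepsilon\mid r_0=r\big)\ge\beta\qquad(i\ge0).$$

As $r\in G$, there is $s\le K$ with $f^{r+s}x_a\in V_a$ for all $a$. By (2.1), Lemma 3.1 applies to $y=f^sz$ and $g=f^L$. ∎

### Proof of Theorem A(1)

*Step 1: the pieces.* Call two open sets *$n$-separated* if no $f^n$-orbit in $Z$ meets both. Such a pair is not independent. By Proposition 3.2 with $k=2$, a pairwise $n$-separated family of nonempty open sets has at most $1/\alpha$ members. It has fewer than $1/\alpha$ members if minimal points are dense in $Z$.

Choose $n$ and such a family $U_1,\dots,U_q$ with $q$ maximal over all $n$. Put
$$g=f^n,\qquad O_i=\bigcup_{j\ge0}g^{-j}U_i,\qquad Z_i=\overline{O_i}.$$
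The $O_i$ are pairwise disjoint and $g^{-1}O_i\subseteq O_i$. A $g$-recurrent point of $O_i$ therefore has its whole orbit in $O_i$. Since recurrent points are dense, $gZ_i\subseteq Z_i$.

If some orbit meets two open sets, then so does the orbit of a recurrent point, and this orbit meets both infinitely often. Consequently, an open set disjoint from $O_j$ is $n$-separated from $U_j$. Maximality of $q$ now gives $Z=\bigcup_iZ_i$.

Let $V,V'\subseteq O_i$ be nonempty and open, and let $l\ge1$. If $V$ and $V'$ were $nl$-separated, we could replace $U_i$ by these two sets, contradicting maximality. Hence $N_{g^l}(V,V')\ne\emptyset$. So every iterate of $g$ is transitive on $Z_i$, and in particular $gZ_i=Z_i$.

The set $fZ_i$ has a dense $g$-orbit, so it lies in some $Z_{\pi(i)}$. Since $fZ=Z$ and $O_j$ meets no $Z_i$ with $i\neq j$, the map $\pi$ is a permutation and $fZ_i\supseteq O_{\pi(i)}$. Thus $fZ_i=Z_{\pi(i)}$.

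The conclusion of Proposition 3.2 holds for $(Z_i,g)$ as well. To see this, intersect the given open sets with $O_i$ and note that all witnesses for $g$ then lie in $O_i$. From now on we work in $(Z_i,g)$.

*Step 2: weak mixing.* Fix $m>1/\alpha$. For a nonempty open set $U$, two of the sets $U,g^{-1}U,\dots,g^{-(m-1)}U$ are independent. Applying an iterate of $g$ to the witnesses shows that $(U,g^{-p}U)$ is independent for some $1\le p<m$.

One value of $p$ works for all $U$. Otherwise, choose for each $p$ a set $A_p$ for which $p$ fails. By transitivity, some set $\bigcap_pg^{-t_p}A_p$ is nonempty, and every $p$ fails for it.

Put $h=g^p$. Then $(U,h^{-1}U)$ is independent for $h$. If $a<b$ belong to an independence set, then $b-a$ and $b-a+1$ belong to $N_h(U,U)$. By Lemma 2.4, $h$ is weakly mixing, and hence so is $g$.

*Step 3: the K property.* Let $A_1,\dots,A_k$ be nonempty open sets, $k\ge2$, and fix $m$ with $\alpha m>k-1$. The $m$-th Cartesian power of $g$ is transitive. So there are nonempty open sets $W_1,\dots,W_m$ such that for every $B=\{b_1<\dots<b_k\}\subseteq[m]$ there is $t_B$ with
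$$g^{t_B}W_{b_j}\subseteq A_j\qquad(1\le j\le k).$$
For some $B$, the tuple $(W_b)_{b\in B}$ is independent. Applying $g^{t_B}$ to the witnesses shows that $(A_1,\dots,A_k)$ is independent. ∎

### Proof of Theorem A(2)

It suffices to show that $f$ is weakly mixing. Then no two nonempty open sets are $n$-separated, so $q=1$ and every tuple is independent. Weak mixing is the theorem of [WWZ]. We give a short proof based on their alternating pseudo-orbit. It also covers $\alpha=0$ when minimal points are dense.

Let $U,U'$ be nonempty open sets with cores $V,V'$. Apply Lemma 2.3 to each core with $m=1$ and $\eta=\alpha$. This gives points $x,x'$ and sets $G,G'$, and we may use a common $K$. If $U=U'$, make the same choices for both. Take $\varepsilon$ as in (2.1).

Let $A=\bigcup_{j\ge1}[(2j)!,(2j+1)!)$. Both $A$ and its complement have upper density one. Put $\xi_t=f^tx$ for $t\in A$ and $\xi_t=f^{t+1}x'$ otherwise. Some $z$ $\varepsilon$-matches $\xi$ on a set $\Lambda$ of lower density greater than $\alpha$.

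The sets $\Lambda\cap G$ and $\Lambda\cap(G'-1)$ have positive lower density. So $\Lambda\cap G\cap A$ and $(\Lambda\cap(G'-1))\setminus A$ are infinite. By (2.1), there are $a<b$ with
$$f^ax\in V,\qquad f^az\in U,\qquad f^{b+1}x'\in V',\qquad f^bz\in U'.$$
Thus $b-a\in N_f(U,U')$. If $U=U'$, then also $b-a+1\in N_f(U,U)$. Lemma 2.4 applies. ∎

## 4. Proof of Theorem B

The hypotheses and Theorem A give $q<2$, so $(Z,f)$ is weakly mixing. Suppose that it is not $k$-fold mixing. Then there are nonempty open sets $U_1,\dots,U_k$ and vectors $n^{(l)}\in\mathbb N_0^k$, with gaps tending to infinity, such that $\bigcap_jf^{-n_j^{(l)}}U_j=\emptyset$. Adding $l$ to each coordinate, we may assume that $n_1^{(l)}\to\infty$.

*Step 1: normalizing the times.* Pass to a subsequence along which, for every $a\in\mathbb Z^k$, the number $a\cdot n^{(l)}$ is eventually constant or tends to infinity in absolute value. Let $\Gamma$ be the group of vectors $a$ of the first kind.

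The quotient $\mathbb Z^k/\Gamma$ is torsion-free, so $\Gamma$ is a direct summand. The homomorphism $a\mapsto\lim_la\cdot n^{(l)}$ on $\Gamma$ therefore has the form $a\mapsto a\cdot c$ for some $c\in\mathbb Z^k$. Put $v^{(l)}=n^{(l)}-c$. Then $a\cdot v^{(l)}$ is eventually zero for $a\in\Gamma$, and $|a\cdot v^{(l)}|\to\infty$ for $a\notin\Gamma$.

Let $c_0=\max_j|c_j|$, and replace $U_j$ by the nonempty open set $f^{-(c_0+c_j)}U_j$. For large $l$ we then have $v^{(l)}\in\mathbb N_0^k$ and
$$\bigcap_jf^{-v_j^{(l)}}U_j=\emptyset. \tag{4.1}$$

Let $\mathbb T=\mathbb R/\mathbb Z$, and let $H\subseteq\mathbb T^k$ be the annihilator of $\Gamma$, which is a torus. For $\theta$ uniform on $\mathbb T$, the law of $(\theta,\theta v^{(l)})$ converges to Haar measure on $\mathbb T\times H$. Indeed, its Fourier coefficient at $(a_0,a)$ is $1$ if $a_0+a\cdot v^{(l)}=0$ and is $0$ otherwise. For large $l$, the first case occurs exactly when $a_0=0$ and $a\in\Gamma$. Consequently,
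$$\text{every point of }\mathbb T\times H\text{ is the limit of some sequence }(\theta_l,\theta_lv^{(l)}). \tag{4.2}$$

For $i\ne j$ we have $e_i-e_j\notin\Gamma$, so $\{h\in H:h_i=h_j\}$ is a null subset of $H$. Fix $h\in H$ with distinct coordinates, and fix $m$ such that these coordinates are more than $1/m$ apart in $\mathbb T$.

*Step 2: choosing orbit segments.* Choose cores $V_j$ of the $U_j$. By weak mixing there is a nonempty open set $W\subseteq Z^m$ such that, for every injection $b:[k]\to[m]$, some iterate of $F$ maps $W$ into $\{x:x_{b(j)}\in V_j\text{ for all }j\}$.

Apply Lemma 2.3 with $\eta=1-k(1-\alpha)$. Note that $\eta>0$ except in the endpoint case, where $\eta=0$ is allowed. After enlarging $K$, we obtain $x\in Z^m$ and $G$ such that
$$\text{for every }r\in G\text{ and every injection }b,\text{ some }s\le K\text{ has }f^{r+s}x_{b(j)}\in V_j\text{ for all }j. \tag{4.3}$$

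Take $\varepsilon$ as in (2.1), and $\alpha',C$ as in Lemma 2.1. Fix $L$ with $|G\cap[0,L)|\ge(1-\eta)L$ and $C/L<\alpha'-\alpha$.

*Step 3: a quasi-periodic pseudo-orbit.* By (4.2), choose $\theta_l,\theta_l'$ with
$$(\theta_l,\theta_lv^{(l)})\to(1/L,0),\qquad(\theta'_l,\theta'_lv^{(l)})\to(0,h).$$
For $(u,u')$ uniform on $\mathbb T^2$, and with braces denoting fractional parts, define
$$r_t=\lfloor L\{u+t\theta_l\}\rfloor,\qquad b_t=1+\lfloor m\{u'+t\theta_l'\}\rfloor,\qquad\xi_t=f^{r_t}x_{b_t}.$$
The process $(r_t,b_t)$ is stationary, and $r_0$ is uniform on $\{0,\dots,L-1\}$. Write $v=v^{(l)}$. With probability $1-o(1)$ as $l\to\infty$, both of the following hold:

- (i) $r_1\equiv r_0+1\pmod L$ and $b_1=b_0$;
- (ii) $r_{v_j}=r_0$ for all $j$, and $b_{v_1},\dots,b_{v_k}$ are distinct.

By (i), the probability of a jump is at most $1/L+o(1)$. Couple the process with $z\in Z$ by Lemma 2.2. Consider the event that (ii) holds, that $r_0\in G$, and that $d(f^{v_j}z,\xi_{v_j})\le\varepsilon$ for all $j$. Its complement has probability at most
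$$\eta+k(1-\alpha'+C/L)+o(1)=1-k(\alpha'-\alpha-C/L)+o(1),$$
which is less than $1$ for large $l$.

On this event, (4.3) gives $s\le K$ with $f^s\xi_{v_j}\in V_j$ for all $j$. By (2.1), $f^sz\in\bigcap_jf^{-v_j}U_j$. This contradicts (4.1). ∎

## 5. Proof of Theorem C

Let $X$ be a one-sided subshift and let $R\ge1$. Choose $\delta$ so that $\delta$-close points agree in their first $R$ symbols. The *trace* of a $\delta$-ergodic pseudo-orbit $\xi$ is the sequence $y_t=(\xi_t)_0$. It satisfies
$$y_{[t,t+R)}=(\xi_t)_{[0,R)}\quad\text{for all }t\text{ outside a set }E\text{ of density zero}. \tag{5.1}$$
To verify $\mathscr M_\alpha$-shadowing, it therefore suffices to find for every $\ell$ some $R\ge\ell$ with the following property: for each such trace $y$, some $z\in X$ satisfies $z_{[t,t+\ell)}=y_{[t,t+\ell)}$ on a set of lower density greater than $\alpha$.

### Parts (1) and (2)

Let $P_n=(k+1)^n$. We use two types of *forbidden sets of level* $n\ge1$:

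- Type I: the $(r+1)$-element subsets of progressions $\{t,t+P_n,\dots,t+(k-1)P_n\}$.
- Type II: the finite sets whose consecutive differences are at most $n$ and whose diameter lies in $[4^n,4^n+n]$.

Let $X_{r,k}\subseteq\{0,1\}^{\mathbb N_0}$ consist of the sequences whose support contains no set of type I. Let $X_k'\subseteq X_{k-1,k}$ be obtained by also forbidding type II. This extra condition makes every point proximal to $0^\infty$, a device used at $\alpha=0$ in [WWZ]. Both subshifts are surjective, since one can prepend $0$. Define
$$S_n=\{t:\lfloor t/P_n\rfloor\bmod k<r\},\qquad T_n=\{t:t\bmod4^j<4^j-j\text{ for all }j\ge n\}.$$

For $j\ge n$ we have $P_j/P_n\equiv1\pmod k$. Hence $S_n$ contains no type I set of level at least $n$. Also, $T_n$ contains no type II set of level $j\ge n$, because such a set cannot cross $j$ consecutive missing integers.

Let $\Sigma_n=S_n$ for $X_{r,k}$, and $\Sigma_n=S_n\cap T_n$ for $X'_k$. Call a sequence *$n$-admissible* if its support contains no forbidden set of level less than $n$. If $y$ is $n$-admissible, then $y\,1_{\Sigma_n}$ belongs to the subshift. Moreover, the set $\{t:[t,t+\ell)\subseteq\Sigma_n\}$ has lower density at least
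$$\frac rk-\frac{\ell}{P_n}-\sum_{j\ge n}\frac{j+\ell}{4^j}. \tag{5.2}$$
Here we use that the times excluded by level $j$ of $T_n$ lie at the ends of periods, so at most $N(j+\ell)/4^j$ of them lie in $[0,N)$. Let $R_n$ exceed the diameters of all forbidden sets of level less than $n$.

*Shadowing.* Given $\ell$, take $n>\ell$ large and $R=\max(R_n,\ell)$. Replace the trace $y$ by $0$ on $E$, which is a change of density zero. By (5.1), applied at the least element of a forbidden set, the new sequence $y$ is $n$-admissible. Put $z=y\,1_{\Sigma_n}$. By (5.2), this proves $\mathscr M_\alpha$-shadowing for every $\alpha<r/k$.

For $X'_k$ there are additional matches. The support of $y$ contains no type II set of level $\ell$, so every window of length $Q=4^\ell+2\ell$ contains $0^\ell$. Each gap of $S_n$ has length $P_n$. It therefore contains at least $\lfloor P_n/Q\rfloor$ times $t$ with $y_{[t,t+\ell)}=0^\ell=z_{[t,t+\ell)}$. Adding these times to (5.2) gives a bound that tends to
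$$1-\frac1k+\frac1{kQ}$$
as $n\to\infty$. Hence $X_k'$ has $\mathscr M_{1-1/k}$-shadowing.

*Recurrence.* Let $w$ be a word of the subshift, of length $\ell$, and choose $n$ so that (5.2) is positive. The finitely many shifts $y$ of $(w0^{R_n})^\infty$ are all $n$-admissible. For one of them, $y\,1_{\Sigma_n}$ contains $w$ with positive upper density. So some invariant measure gives positive mass to the cylinder $[w]$. For $X_{r,k}$ the point $y\,1_{\Sigma_n}$ is periodic, so periodic points are dense. By Theorem A, both subshifts are transitive.

*Failure of mixing.* When $r=k-1$, we have $[1]\ne\emptyset$ but $\bigcap_{i<k}\sigma^{-iP_n}[1]=\emptyset$ for every $n$. So neither $X_{k-1,k}$ nor $X'_k$ is $k$-fold mixing.

*Failure of $\mathscr M^{r/k}$-shadowing.* Take a nonzero point $x\in X_{r,k}$ of some period $\ell$. Choose $\varepsilon$ so that $\varepsilon$-close points agree in their first $\ell$ symbols. Put $\xi_{iP_n+t}=\sigma^tx$ for $0\le i<k$ and $0\le t<P_n$.

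For each $t$ there is $s<\ell$ with $x_{t+s}=1$, and a match at time $iP_n+t$ forces $z_{iP_n+t+s}=1$. This can happen for at most $r$ values of $i$. So every point has at most $rP_n$ matches. Lemma 2.1 would give at least $\alpha'kP_n-Ck$ matches with $\alpha'>r/k$, which is impossible for large $n$. ∎

### Part (3)

Let $X\subseteq[q]^{\mathbb N_0}$ consist of the sequences in which every word of length $N$ has at most $\sqrt N+1$ changes of symbol. Its measure center consists of the $q$ constant sequences.

By (5.1), the changes of symbol in a trace $y$ have upper density at most $(\sqrt R+1)/(R-1)$. On each interval $[j^2,(j+1)^2)$, let $z$ equal the most frequent symbol of $y$ there. Then $z\in X$, and $z_{[t,t+\ell)}=y_{[t,t+\ell)}$ with lower density at least $1/q-\ell(\sqrt R+1)/(R-1)$. This exceeds $\alpha$ for large $R$. ∎

### Part (4)

We use a space of Lipschitz sequences, in the spirit of Akin and Glasner [AG]. Now let $P_1=1$ and $P_{n+1}=8^nP_n$, and put
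$$X=\{x\in[0,1]^{\mathbb Z}:|x_{t+P_n}-x_t|\le1/n\text{ for all }t,n\}.$$
This space contains the constant sequences, and $\sigma^{P_n}\to\mathrm{id}$ uniformly on it. It is the space of $1$-Lipschitz maps $\mathbb Z\to[0,1]$ for the pseudometric
$$D(s,t)=\inf\Big\{\sum_j|a_j|/j:\ s-t=\sum_ja_jP_j\Big\},$$
where the sums are finite and $a_j\in\mathbb Z$. Every partially defined $1$-Lipschitz map $z$ extends to a point of $X$ by the formula $s\mapsto\min\{1,\inf_u(z_u+D(s,u))\}$. Note that
$$\sum_j|a_j|/j<1\quad\Longrightarrow\quad\Big|\sum_{j\le n}a_jP_j\Big|\le nP_n\quad\text{for all }n. \tag{5.3}$$

*Gluing.* Fix $\ell$. Choose $n_0$ such that $Q:=P_{n_0+1}>n_0P_{n_0}+2\ell$ and $\sum_{n>n_0}12n4^{-n}\le1/2$. Let $T\subseteq Q\mathbb Z$, and let points $x^{(t)}\in X$, $t\in T$, satisfy $x^{(t)}=x^{(t')}$ whenever $D(t,t')<1$. We claim that the assignment
$$z_{t+i}=x_i^{(t)}\qquad(t\in T,\ |i|\le\ell)$$
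is $1$-Lipschitz, and hence extends to a point of $X$.

Consider a representation of $(t+i)-(t'+i')$ with cost $c=\sum_j|a_j|/j<1$. Its part with $j\le n_0$ is congruent to $i-i'$ modulo $Q$, so by (5.3) it equals $i-i'$. Thus $D(i,i')\le c$ and $D(t,t')<1$. It follows that $|z_{t+i}-z_{t'+i'}|\le c$, which proves the claim.

If $T=Q\mathbb Z$ and all $x^{(t)}$ are equal, the extension is $Q$-periodic. So periodic points are dense.

*A partition into small classes.* Put $B_n=4^nP_n=2^{-n}P_{n+1}$ and
$$T=\{t\in Q\mathbb N_0:\operatorname{dist}(t,B_n(\mathbb Z+\tfrac12))>nP_n\text{ for all }n>n_0\}.$$
Since $nP_n\le B_n/4$, at most $4N/B_n$ points of $B_n(\mathbb Z+\frac12)$ exclude anything from $[0,N)$. Each of them excludes at most $3nP_n/Q$ multiples of $Q$. By the choice of $n_0$, we get $|T\cap[0,N)|\ge N/(2Q)$.

Let $\kappa_n(t)$ be the integer nearest to $t/B_n$, taken modulo $2^n$. Partition $T$ into classes according to $(\kappa_n(t))_{n>n_0}$. By (5.3), points of $T$ at $D$-distance less than $1$ lie in the same class. If $n>n_0$ and $N\ge P_{n+1}$, each class has at most $2^{1-n}N$ elements in $[0,N)$.

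*Shadowing.* Given $\varepsilon$, choose $\ell$ so that points agreeing on $[-\ell,\ell]$ are $\varepsilon/2$-close. Let $\mathcal F$ be a finite $\varepsilon/2$-net in $X$. Assign to each class, independently, a uniform random element of $\mathcal F$. Glue these to obtain a random point $z\in X$.

For an arbitrary sequence $\xi$ in $X$, let
$$A_N=|\{t\in T\cap[0,N):d(x^{(t)},\xi_t)<\varepsilon/2\}|.$$
Every time counted here is an $\varepsilon$-match. We have $\mathbb EA_N\ge\gamma N$ with $\gamma=1/(2Q|\mathcal F|)$. For $n>n_0$ and $N\ge P_{n+1}$ we have $\operatorname{Var}A_N\le2^{1-n}N^2$, so Chebyshev's inequality gives
$$\mathbb P(A_N<\gamma N/2)\le8\gamma^{-2}2^{-n}.$$

There are $3(n+1)$ powers of two in $[P_{n+1},P_{n+2})$. By the Borel–Cantelli lemma, almost surely $A_N\ge\gamma N/2$ for all large powers of two $N$. The matches then have lower density at least $\gamma/4$.

Thus $X$ has $\mathscr M_0$-shadowing. It is weakly mixing by the argument at the end of Section 3, so it is an $M$-system. ∎

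## 6. Proof of Theorem D

Let $y\in\{-1,0,1\}^{\mathbb N_0}$ and $1\le i<i'$. A time $t$ is *$[i,i']$-oscillating* if $y_t\ne0$ and, for every $j\in[i,i']$, at least three quarters of the symbols of $y_{[t,t+10^j)}$ equal $(-1)^j$. Replacing symbols by $0$ never creates an oscillating time. Constant sequences have no oscillating times.

The next lemma is an instance of the classical square function estimate for ergodic averages; compare [JOR].

**Lemma 6.1.** *There is an absolute constant $C_0$ such that, for $N\ge10^{i+r}$, at most $C_0N/r$ times in $[0,N)$ are $[i,i+r]$-oscillating.*

*Proof.* Set $y$ equal to zero on $\mathbb Z\setminus[0,2N)$, and put $A_j(t)=10^{-j}\sum_{0\le s<10^j}y_{t+s}$. At an oscillating time $t<N$ we have $(-1)^jA_j(t)\ge1/2$ for $i\le j\le i+r$. Hence $\sum_j|A_j(t)-A_{j+1}(t)|^2\ge r$.

Let $\|\theta\|$ denote the distance from $\theta$ to $\mathbb Z$. The Fourier multiplier $m_j$ of $A_j$ satisfies
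$$|m_j(\theta)-1|\le2\pi10^j\|\theta\|,\qquad |m_j(\theta)|\le(2\cdot10^j\|\theta\|)^{-1}.$$
Summing two geometric series shows that $\sum_j|m_j(\theta)-m_{j+1}(\theta)|^2$ is bounded uniformly in $\theta$. By Parseval's identity, $\sum_t\sum_j|A_j(t)-A_{j+1}(t)|^2\le C_0N$. ∎

We record two further observations.

**(a)** Put $y^*_0=1$, and $y_t^*=(-1)^j$ for $10^{j-1}\le t<10^j$. Let $\xi_t^*$ be the constant sequence with value $y^*_t$. The jumps of $\xi^*$ have density zero.

Suppose that $z$ agrees with $y^*$ on a set of lower density greater than $0.9$, and fix $t$ with $z_t\neq0$. For large $j$, at least $0.8\cdot10^j$ symbols of $z$ in $[10^{j-1},10^j)\subseteq[t,t+10^j)$ equal $(-1)^j$. So there is $i$ such that $t$ is $[i,i']$-oscillating in $z$ for every $i'>i$.

**(b)** In the sequence $(w0^{|w|})^\infty$, a window meeting at least two copies of $w$ has at most two thirds of its symbols nonzero. So every window certifying an oscillating time is a subword of $w0^\infty$.

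### Part (1)

A *violation* in $y$ is a triple $(t,i,i')$ such that $t$ is $[i,i']$-oscillating and $y_{[t,t+10^{i'})}$ contains fewer than $10^{i'-i}$ zeros. Let $Y_1$ be the subshift of sequences without violations. It contains the constant sequences, and it is closed under prepending $0$ and under replacing symbols by $0$. By (b), its periodic points are dense.

*$Y_1$ does not have AASP.* A point $z$ that asymptotically shadows $\xi^*$ in average agrees with $y^*$ on a set of density one. In particular, its zeros have density zero. Take $t$ and $i$ from (a). Then $(t,i,i')$ is a violation for large $i'$, so $z\notin Y_1$.

*$Y_1$ has ASP.* Given $\alpha<1$ and $\ell$, choose $i_0$ and $r$ with $\ell(10^{-i_0}+C_0/r)<1-\alpha$. Put $R=\max(\ell,10^{i_0+r})$. Given a trace $y$ as in (5.1), obtain $z$ from $y$ by writing $0$:

- at the multiples of $10^{i_0}$;
- on $E$;
- at the $[i_0,i_0+r]$-oscillating times of $y$.

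By Lemma 6.1, $z_{[t,t+\ell)}=y_{[t,t+\ell)}$ on a set of lower density greater than $\alpha$.

Suppose that $(t,i,i')$ is a violation in $z$. The zeros at the multiples of $10^{i_0}$ force $i<i_0$. The triple is also a violation in $y$. If $i'\le i_0+r$, then $t\in E$ by (5.1). Otherwise $t$ is $[i_0,i_0+r]$-oscillating in $y$. In both cases $z_t=0$, a contradiction.

Hence $z\in Y_1$. So $Y_1$ has $\mathscr M_\alpha$-shadowing for every $\alpha<1$, which is ASP. It is mixing by Theorem B. ∎

### Part (2)

Call an $[i,i+2^i]$-oscillating time an *$i$-defect*, and put $L_i=10^{i+2^i}$. Let $Y_2$ be the subshift of sequences in which, for every $i$, any two $i$-defects are less than $L_i$ apart. Let $Y_0\subseteq Y_2$ be the subshift of sequences with no defects.

Each point of $Y_2$ has only finitely many $i$-defects, so every invariant measure is carried by $Y_0$. By (b), periodic points are dense in $Y_0$. Hence $Y_0$ is the measure center of $Y_2$. By (a), $Y_0$ does not have $\mathscr M_{0.9}$-shadowing, so it does not have ASP.

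It remains to prove that $Y_2$ has AASP. Let $\xi$ be a sequence in $Y_2$ with $\frac1N\sum_{t<N}d(\sigma\xi_t,\xi_{t+1})\to0$. Its trace $y$ satisfies (5.1) for every $R$.

Fix $i$ and $R$. For $t$ outside a set of density zero, $y_{[t,t+R+L_i)}$ is a word of $Y_2$, so $[t,t+R)$ contains at most $L_i$ of the $i$-defects of $y$. Averaging over $t$ shows that the $i$-defects have upper density at most $L_i/R$. Since $R$ is arbitrary, they have density zero.

Obtain $z$ from $y$ by writing $0$ at every $i$-defect $t\ge L_i$, for all $i$. The $i$-defects of $z$ then lie in $[0,L_i)$, so $z\in Y_2$.

Only levels $i$ with $L_i<N$ cause changes in $[0,N)$. By Lemma 6.1, for each fixed $i_0$ the number of these changes is at most
$$o(N)+C_0N\sum_{i>i_0}2^{-i}.$$
So $z$ and $y$ differ on a set of density zero. By (5.1), $z$ asymptotically shadows $\xi$ in average. ∎
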